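\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{question}[theorem]{\sc Question}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ph}{\varphi}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Linearity and nilpotent centralizers]
{On linearity of just infinite profinite groups with nilpotent centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a pro-$p$ group with a coprime automorphism of prime order whose centralizer is nilpotent. We prove that every just infinite quotient of $G$ is linear over a local field. It follows that a just infinite profinite group with nilpotent centralizers is pro-$p$, virtually abelian, or commensurable with a compact open subgroup of $SL_2(F)$ or $SL_1(D)$, where $F$ is a local field and $D$ a central division algebra of prime degree over $F$.
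\end{abstract}

\maketitle

\section{Introduction}

A restriction on the centralizers in a profinite group often forces the group to be virtually soluble or virtually pro-$p$ (cf. \cite{shuzaza,shuza,shuthi}). Little can be expected of pro-$p$ groups here, since the free ones have procyclic centralizers. But if a virtually pro-$p$ group is not pro-$p$, then an element of prime order $q\neq p$ acts on an open pro-$p$ subgroup with a restricted centralizer, and one may hope for more.

When the centralizers have finite rank, this situation is governed by a theorem of Khukhro \cite{khukhro}: a pro-$p$ group with a coprime automorphism of prime order whose centralizer has finite rank is nilpotent-by-(finite rank). Shumyatsky \cite{rank} used it to show that a profinite group whose centralizers have bounded rank is pro-$p$ or of finite rank. For $CA$-groups, in which the centralizers of nontrivial elements are abelian, Shumyatsky, Zalesskii and Zapata raised the following problem \cite[Question 1]{shuzaza}.

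\begin{question}\label{quest} Suppose that a profinite $CA$-group is virtually pro-$p$ without being pro-$p$. What can its open pro-$p$ subgroups be?
\end{question}

Such a group may be neither virtually soluble nor of finite rank. Let $D$ be a central division algebra of prime degree over $F=\mathbb F_p((z))$, and let $a\in D\setminus F$ be a root of unity of prime order. If $P$ is the Sylow $p$-subgroup of $SL_1(D)$, then $P\langle a\rangle$ is an example. So the conclusion to look for is linearity over a local field of arbitrary characteristic. Our main result obtains it from the nilpotency of a single centralizer.

An infinite profinite group is \emph{just infinite} if all its nontrivial normal subgroups are open. Every infinite finitely generated pro-$p$ group has a just infinite quotient. Subgroups of profinite groups are closed unless they are called abstract, and homomorphisms and representations are continuous.

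\begin{theorem}\label{main} Let $G$ be a pro-$p$ group admitting an automorphism $\ph$ of prime order $q\neq p$ such that $C_G(\ph)$ is nilpotent. Then every just infinite quotient of $G$ is linear over $\mathbb Q_p$ or $\mathbb F_p((z))$.
\end{theorem}

Some condition on the centralizer is needed, as the Nottingham group shows. Also $G$ itself need not be linear over a local field, since the hypothesis is preserved by direct products. We do not know whether $G$ must be linear over a commutative ring modulo a soluble normal subgroup.

In conjunction with Pink's description of compact linear groups \cite{pink}, Theorem \ref{main} answers Question \ref{quest} for just infinite groups, up to commensurability. It suffices that the centralizers be nilpotent.

\begin{theorem}\label{main2} Let $G$ be a just infinite profinite group such that $C_G(x)$ is nilpotent whenever $1\neq x\in G$. Suppose that $G$ is neither a pro-$p$ group nor virtually abelian. Then an open subgroup of $G$ is isomorphic to a compact open subgroup of $SL_2(F)$ or $SL_1(D)$, where $F$ is a nonarchimedean local field and $D$ a central division algebra of prime degree over $F$.
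\end{theorem}

Theorem \ref{main} can be viewed as a pro-$p$ counterpart of the results of Brauer--Fowler type, in which one centralizer controls a simple group (see \cite{hartley}). The usual route to linearity of a pro-$p$ group is Lazard's criterion \cite{lazard}, which only produces representations over $\mathbb Q_p$. The theorems of Pink \cite{pink} and Jaikin-Zapirain \cite{jaikin} cover positive characteristic, but they start from a group already known to be linear. Here we construct the local field. An identity for graded Lie algebras shows that elements of $C_G(\ph)$ act on a certain prime ring as algebraic operators over its extended centroid, and the field arises from the coefficients of minimal polynomials.

Section 2 lists the results we quote and proves some facts on prime rings. Section 3 establishes the identity just mentioned. Theorems \ref{main} and \ref{main2} are proved in Sections 4 and 5. For general facts on pro-$p$ groups we refer to \cite{ddms,rz}.

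\section{Preliminaries}

We fix distinct primes $p,q$ and a finite field $k$ of characteristic $p$ containing a primitive $q$th root of unity $\omega$. Operators act on the right. If $\ph$ acts on a $k$-space $V$ and $\ph^q=1$, then $V=\bigoplus_{w\in\mathbb Z/q}V_w$, where $V_w$ is the eigenspace for $\omega^w$. The words \emph{graded}, \emph{homogeneous} and \emph{degree of an element} refer to $\mathbb Z/q$-gradings.

If $\ph$ is a coprime automorphism of a profinite group $G$, then $C_{G/N}(\ph)=C_G(\ph)N/N$ for every $\ph$-invariant normal subgroup $N$. Hence $G=[G,\ph]C_G(\ph)$ and $[G,\ph,\ph]=[G,\ph]$. We use these facts without comment.

The four parts of the next theorem are due to Higman \cite{higman}, Bahturin and Zaicev \cite{bz}, Khukhro and Shumyatsky \cite{ks}, and Zelmanov \cite{zel}, respectively.

\begin{theorem}\label{lie} Let $L$ be a $\mathbb Z/q$-graded Lie algebra over a field.
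\begin{enumerate}
\item[(i)] If $L_0=0$, then $L$ is nilpotent of class at most a number $h(q)$ depending only on $q$. The same holds for a pro-$p$ group with a fixed-point-free automorphism of order $q$.
\item[(ii)] If $L_0$ satisfies a polynomial identity, then so does $L$.
\item[(iii)] If $[L,L_0,\dots,L_0]=0$ for some number of factors $L_0$, then $L$ is soluble.
\item[(iv)] If $L$ satisfies a polynomial identity and is generated by finitely many elements, all commutators in which are ad-nilpotent, then $L$ is nilpotent.
\end{enumerate}
\end{theorem}

For a finitely generated pro-$p$ group $G$, let $D_i=D_i(G)$ be the Zassenhaus filtration, and let $L_p(G)$ be the Lie subalgebra of $\bigoplus D_i/D_{i+1}$ generated by $D_1/D_2$. We need three facts (see \cite{lazard,ddms}). If $x\in D_i$ has finite order, then $xD_{i+1}$ is ad-nilpotent. If $L_p(G)$ is nilpotent, then $G$ is $p$-adic analytic. A $p$-adic analytic pro-$p$ group is linear over $\mathbb Q_p$.

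Let $R$ be a prime $k$-algebra. Its \emph{extended centroid} $K$ is a field, whose elements are represented by bimodule maps from nonzero ideals of $R$ to $R$. We write $RK$ for the central closure. The following result is due to Martindale (see \cite[Section 2.3]{bmm}).

\begin{lemma}\label{mart} Let $a_{ji}\in R$. If $\sum_j a_{j1}u_1a_{j2}\cdots u_{n-1}a_{jn}=0$ for all $u_1,\dots,u_{n-1}$ in a nonzero ideal of $R$, then $\sum_j a_{j1}\otimes\dots\otimes a_{jn}=0$ in the $n$th tensor power of $RK$ over $K$.
\end{lemma}

We note two consequences. First, set
$$v_t(a;u_1,\dots,u_t)=\sum_{\sigma}\operatorname{sgn}(\sigma)\,a^{\sigma(0)}u_1a^{\sigma(1)}\cdots u_ta^{\sigma(t)},$$
where $\sigma$ runs over the permutations of $\{0,\dots,t\}$. In any algebra over a field this vanishes when $a$ is algebraic of degree at most $t$. Conversely, if $a\in R$ and it vanishes for all $u_i\in R$, then $a$ is algebraic of degree at most $t$ over $K$.

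Second, let $\Phi=\sum_\alpha\Phi_\alpha X_1^{\alpha_1}\cdots X_n^{\alpha_n}$ be a nonzero polynomial over $k$ of degree $t$. Let $W$ be a $k$-subspace of $R$ and $\delta$ a $K$-linear operator on $WK$ preserving $W$. Suppose that
\begin{equation}\label{dep}
\sum_\alpha\Phi_\alpha\,(x_1\delta^{\alpha_1})u_1(x_2\delta^{\alpha_2})\cdots u_{n-1}(x_n\delta^{\alpha_n})=0
\end{equation}
for all $x_i\in W$ and $u_i\in R$. Then $\sum\Phi_\alpha\,\delta^{\alpha_1}\otimes\dots\otimes\delta^{\alpha_n}=0$, so \emph{$\delta$ is algebraic of degree at most $t$ over $K$}.

By a \emph{local algebra} we mean a quotient of $k\langle\langle X_1,\dots,X_d\rangle\rangle$ by a proper closed ideal, and we denote its maximal ideal by $\fm$. An open ideal of a local algebra is finitely generated as a left ideal, and also as a right ideal. By Nakayama's lemma the generators can be chosen in any dense subspace. Hence Zorn's lemma gives every infinite local algebra a \emph{just infinite} quotient, that is, an infinite quotient whose nonzero closed ideals are open. In such a quotient every nonzero abstract ideal is open, so the quotient is prime.

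The proof of the next lemma uses the Razmyslov--Zubrilin device of absorbing coefficients into an alternating polynomial \cite{zub}. For related facts on discrete just infinite algebras see \cite{bfp}.

\begin{lemma}\label{ji} Let $R$ be a just infinite local algebra. Suppose that $a\in\fm$ and $v_t(a;u_1,\dots,u_t)=0$ for all $u_i\in R$. Then either $a^t=0$, or $R$ embeds continuously in a matrix algebra over $k[[z]]$.
\end{lemma}
\begin{proof} We may assume that $a$ has degree exactly $t$ over $K$, say $a^t=\sum_{j<t}\theta_ja^j$. The values $v_{t-1}(a;u_1,\dots,u_{t-1})$ generate a nonzero ideal $I$. Multiplying such a value by $\theta_j$ has the same effect as replacing $a^j$ by $a^t$ in the alternating sum. The result lies in $I$, because an alternating polynomial in $t$ commuting variables is divisible by the Vandermonde determinant. Thus all $\theta_j$ belong to the ring $T=\{\theta\in K\mid\theta I\subseteq I\}$.

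If $T$ is finite, then $a$ is algebraic over $k$. Since $a\in\fm$, it is nilpotent, and so $a^t=0$. If $T$ is infinite, some nonzero $z\in T$ annihilates the finite module $I/I\fm$. Then $I$ is a torsion-free profinite $k[[z]]$-module. The nonzero ideal $zI$ is open, so $I$ is free of finite rank over $k[[z]]$. Finally, $R$ acts on $I$ faithfully by right multiplication.
\end{proof}

Let $P$ be a prime ideal of a $k$-algebra $B$, let $\pi\colon B\to B/P$ be the projection, and let $K$ be the extended centroid of $B/P$. Call an automorphism of $B$ \emph{linear at $P$} if it preserves $P$ and acts trivially on $K$. The following is a simple instance of the independence of outer automorphisms in the Galois theory of prime rings \cite{khar}.

\begin{lemma}\label{outer} Let $\ph$ be an automorphism of $B$ with $\ph^q=1$ that is not linear at $P$.
\begin{enumerate}
\item[(i)] Some nonzero ideal of $B/P$ lies in $\pi(B_w)K$ for every $w$.
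\item[(ii)] If $hb_1hb_2\cdots b_{q-1}h=0$ for all $b_i\in B_1$, then $h\in P$.
\end{enumerate}
\end{lemma}
\begin{proof} If $P^\ph\neq P$, the $q$ conjugates of $P$ are incomparable, so the ideal $I=\bigcap_{j\neq0}P^{\ph^j}$ is not contained in $P$. Each homogeneous component of an element $a\in I$ is congruent to $a/q$ modulo $P$. Hence $\pi(I)$ satisfies (i).

If $P^\ph=P$, there is a homogeneous element $0\neq\theta\in K$ of nonzero degree. Any nonzero $\ph$-invariant ideal $I$ of $B/P$ with $\theta^jI\subseteq B/P$ for $0\leq j<q$ satisfies (i). Part (ii) follows from (i), since $B/P$ is prime.
\end{proof}

The hypothesis of (ii) holds if $B$ is a graded algebra of operators on a graded space $U$ and $h\in B_0$ annihilates $U_0$. Indeed, when the product is applied to a homogeneous vector, one of the $q$ factors $h$ meets a vector of degree $0$. This remains valid with $q$ different such elements in place of $h$.

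\section{An identity for graded Lie algebras}

Fix $e\geq1$. Let $\mathcal V$ be the variety of graded Lie algebras $L$ over $k$ in which $L_0$ is nilpotent of class at most $e$. This section proves the following.

\begin{proposition}\label{ident} There are an integer $n$ and a nonzero polynomial $\Phi=\sum\Phi_\alpha X^\alpha\in k[X_1,\dots,X_n]$, depending only on $k,q,e$, with the following property. Let $L\in\mathcal V$. Let $\delta$ be either $\ad y$ for a homogeneous $y\in L$, or an automorphism of $L$ that preserves the grading and is trivial on $L_0$. Then
$$\sum_\alpha\Phi_\alpha\,f(x_1\delta^{\alpha_1},\dots,x_n\delta^{\alpha_n},y_1,\dots,y_j)=0$$
for every $j\geq0$, every multilinear Lie polynomial $f$ in $n+j$ variables, and all $x_i,y_i\in L$.
\end{proposition}

It is essential that $\Phi$ does not depend on $j$. We first treat Lie polynomials in a fixed number $l$ of variables. Let $L\in\mathcal V$. In each of the two cases below we define a commutative ring $T$ acting on $L^{\otimes l}$, and ideals $\fa_\lambda$ of $T$.

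\smallskip
\emph{Case A.} We are given a set $Y$ of commuting derivations of $L$, all of the same degree $w$. If $w=0$, we require that every product of $e$ elements of $Y$ annihilate $L_0$. Let $T$ be the polynomial ring over $k$ in variables $y_{(i)}$, where $y\in Y$ and $1\leq i\leq l$, with $y_{(i)}$ acting as $y$ on the $i$th factor. For $\lambda\in k^l$, the ideal $\fa_\lambda$ is generated by the elements $\sum_i\lambda_iy_{(i)}$ with $y\in Y$.

\smallskip
\emph{Case B.} We are given an automorphism $c$ of $L$ that preserves the grading and is trivial on $L_0$. Let $T=k[X_1^{\pm1},\dots,X_l^{\pm1}]$, with $X_i$ acting as $c$ on the $i$th factor. For $\lambda\in\mathbb Z^l$, the ideal $\fa_\lambda$ is generated by $X^\lambda-1$.

\smallskip
An ideal $\fb$ of $T$ \emph{kills} a multilinear Lie polynomial if the polynomial vanishes on $L^{\otimes l}\fb$. A finite list of vectors $\lambda$, with repetitions allowed, kills it if the product of the corresponding ideals $\fa_\lambda$ does so for every choice of $L$ and $Y$ (in Case A) or of $L$ and $c$ (in Case B). Put $r=\max\{e,h(q)\}+1$.

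\begin{lemma}\label{base} For $l=r$, some list of nonzero vectors kills the commutator $f=[x_1,\dots,x_r]$.
\end{lemma}
\begin{proof} It suffices to consider tensors $x=x_1\otimes\dots\otimes x_r$ with homogeneous factors.

In Case B, and in Case A with $w=0$, the ring $T$ preserves the degrees of the factors. Apply Theorem \ref{lie}(i) to the free graded Lie algebra modulo the ideal generated by its zero component. It shows that, for given degrees of the $x_i$, the polynomial $f$ is a linear combination of multilinear monomials each containing a subcommutator of degree $0$, possibly a single letter. Let $\lambda$ be the indicator vector of the letters in that subcommutator. Then the monomial vanishes on $x\fa_\lambda^e$. So it suffices to list each nonzero indicator vector $e$ times.

Now consider Case A with $w\neq0$. The group $A=\langle\omega\rangle^r$ acts on $T$ by $y_{(i)}^a=a_iy_{(i)}$. Put $\sigma(y)=\sum_iy_{(i)}$. Let $t_0\in T$ be a monomial such that all factors of $xt_0$ have degree $0$, and let $Z=\{t\in T\mid f(xt_0t)=0\}$. The subspace $Z$ contains the ring of invariants $T^A$, since $r>e$. It is closed under multiplication by $\sigma(y)$, since $y$ is a derivation. For $t\in T$ and any elements $y_a\in Y$, indexed by $1\neq a\in A$, we have
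$$t\prod_{a\neq1}\bigl(\sigma(y_a)-\sigma(y_a)^a\bigr)=\sum_{b\in A}t^b\prod_{a\neq1}\bigl(\sigma(y_a)-\sigma(y_a)^{ab}\bigr),$$
because the summands with $b\neq1$ vanish. The right side is a polynomial in the $\sigma(y_a)$ with coefficients in $T^A$. Hence $Z$ contains $\prod_{a\neq1}\fa_{\mathbf 1-a}$, where $\mathbf 1=(1,\dots,1)$. If $\epsilon_1,\dots,\epsilon_r$ is the standard basis, then $\prod_i\fa_{\epsilon_i}^q$ lies in the ideal generated by the possible monomials $t_0$. So it suffices to add to the list the vectors $\mathbf 1-a$ and $q$ copies of each $\epsilon_i$.
\end{proof}

\begin{lemma}\label{merge} Let $I$ be a subspace of codimension greater than $r$ in $k^l$ (Case A) or $\mathbb Q^l$ (Case B). Then some list of vectors outside $I$ kills all multilinear Lie polynomials in $l$ variables.
\end{lemma}
\begin{proof} Use induction on $l$, noting that $l>r$. Write $a\sim b$ if $\lambda_a=\lambda_b$ for all $\lambda\in I$. This is an equivalence relation on $\{1,\dots,l\}$.

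Suppose there is only one class, as happens when $l=r+1$. Then $I\subseteq\langle\mathbf 1\rangle$, so every nonzero vector with at most $r$ nonzero coordinates is outside $I$. Each multilinear polynomial is a combination of left-normed monomials, and we apply Lemma \ref{base} to the first $r$ letters of each of them.

Suppose there are several classes. Modulo the commutators $[x_a,x_b]$ with $a\not\sim b$, the subalgebras generated by different classes commute. Hence each multilinear polynomial is a combination of multilinear monomials containing such a commutator. Regard $[x_a,x_b]$ as a single letter. This identifies the vectors for $l-1$ letters with those in the hyperplane $H=\{\lambda_a=\lambda_b\}$, compatibly with the action of the generators of $\fa_\lambda$. Since $I\not\subseteq H$, the codimension of $I\cap H$ in $H$ is still greater than $r$. By induction a list of vectors in $H\setminus I$ kills these monomials. It remains to join the lists for all pairs $a\not\sim b$.
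\end{proof}

\begin{lemma}\label{elim} Let $E\subseteq\{1,\dots,l\}$ have $r+1$ elements. Then all multilinear Lie polynomials in $l$ variables are killed
\begin{enumerate}
\item[(i)] in Case A, by a list of nonzero vectors supported in $E$;
\item[(ii)] in Case B, by a nonzero element of $k[X_i\mid i\in E]$ that does not depend on $L$ and $c$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $\fb$ be the sum, over all $I$ of codimension greater than $r$, of the products of ideals given by Lemma \ref{merge}. It kills all the polynomials in question.

(i) Let $\mathfrak f$ be the product of the $\fa_\lambda$ over the finitely many nonzero $\lambda$ supported in $E$. For a subspace $I$ put $\fb_I=\fb+\sum_{\lambda\in I}\fa_\lambda$. We show by induction on the codimension of $I$ that $\fb_I$ contains a power of $\mathfrak f$, with exponent independent of $L$ and $Y$. If the codimension is at most $r$, then $I$ contains a nonzero vector supported in $E$, so $\mathfrak f\subseteq\fb_I$. Otherwise, $\fb_I+\fa_\lambda$ contains a power of $\mathfrak f$ for each $\lambda\notin I$, by induction. The product of these ideals over the list from Lemma \ref{merge} lies in $\fb_I$. This completes the induction, and $I=0$ gives (i).

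(ii) Suppose that $\fb$ meets $k[X_i\mid i\in E]$ trivially. Then so does some prime ideal $\mathfrak p\supseteq\fb$. The subgroup $\{\lambda\in\mathbb Z^l\mid X^\lambda-1\in\mathfrak p\}$ contains no nonzero vector supported in $E$. Hence its rational span $I$ has codimension greater than $r$. The corresponding product of ideals lies in $\fb$ but not in $\mathfrak p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ident}] Put $n=qr+r+1$. Let $m$ bound the lengths of the lists in Lemma \ref{elim}(i) for $l=n$. Let $\Lambda$ be the free algebra of $\mathcal V$ on homogeneous generators $x_1,\dots,x_n,y_1,\dots,y_j$ of arbitrary degrees. Call an element \emph{standard} if it has the form $g(x_1W_1,\dots,x_nW_n)$. Here $g$ is a multilinear monomial, and each $W_i$ is a product of operators $\ad u$, where the $u$ are commutators in $y_1,\dots,y_j$, possibly single letters. Call the index $i$ \emph{heavy} if $W_i$ has at least $qm$ factors.

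We claim that each multilinear monomial in the generators is a linear combination of standard elements with at most $qr$ heavy indices. Use induction on $j$. Monomials containing some $[y_a,y_b]$ are covered by the induction hypothesis. Since $\Lambda$ is multigraded, we may therefore work modulo the ideal generated by all $[y_a,y_b]$. By the Jacobi identity it suffices to consider standard elements in which every $u$ is a single letter. We use a second induction, on the lexicographic order of the vector of lengths $(|W_1|,\dots,|W_n|)$.

Suppose that more than $qr$ indices are heavy. Then there are a degree $w$ and a set $E$ of $r+1$ indices such that each $W_i$ with $i\in E$ contains at least $m$ letters of degree $w$. The derivations $\ad y_a$ of degree $w$ satisfy the conditions of Case A. For each member $\lambda$ of the list in Lemma \ref{elim}(i), remove a letter $y$ of degree $w$ from $W_i$, where $i$ is the first index with $\lambda_i\neq0$. Apply the product of the corresponding operators $\sum_i\lambda_i(\ad y)_{(i)}$ to what remains of the tensor $x_1W_1\otimes\dots\otimes x_nW_n$. By the lemma, $g$ vanishes on the result. In the expansion our element occurs with a nonzero coefficient. In every other term some letters have moved to later positions and none to earlier ones, so the vector of lengths is smaller. The claim follows.

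In a standard element with at most $qr$ heavy indices, choose a set $E$ of $r+1$ indices that are not heavy. Regard as letters the $x_i$ with $i\in E$, the commutators $u$ occurring in their $W_i$, and the elements $x_iW_i$ with $i\notin E$. We obtain a multilinear monomial in at most $n+(r+1)qm$ letters. By Lemma \ref{elim}, used with $Y=\{\delta\}$ or $c=\delta$, it is killed in $L$ by a nonzero polynomial in the $X_i$ with $i\in E$, where $X_i$ acts as $\delta$ on $x_i$.

Only finitely many polynomials arise in this way, and they do not depend on $j$. Let $\Phi$ be a nonzero common multiple of them lying in $k[X_1^q,\dots,X_n^q]$. To verify the identity we may assume that all arguments are homogeneous. Since $\delta^q$ preserves degrees, the same expression of $f$ through standard elements is valid in every summand. Each of these standard elements is killed by $\Phi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

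Most of this section concerns groups satisfying the following hypothesis. Our aim is to show that they are finite.

\smallskip
$(*)$ \emph{$G$ is a finitely generated pro-$p$ group with an automorphism $\ph$ such that $\ph^q=1$ and $C=C_G(\ph)$ is nilpotent of class at most $e$. Every finite-dimensional representation of $G$ over $\mathbb Q_p$ or $\mathbb F_p((z))$ has finite image.}

\smallskip
The hypothesis passes to quotients by $\ph$-invariant normal subgroups. By induction of representations, it also passes to $\ph$-invariant open subgroups. It implies that all $p$-adic analytic quotients of $G$, and in particular all nilpotent quotients, are finite. We write $\Gamma=G\rtimes\langle\ph\rangle$.

\begin{lemma}\label{torsion} Assume $(*)$. If $C$ has finite exponent, then $G$ is finite.
\end{lemma}
\begin{proof} Use induction on the class of $C$. The case $C=1$ follows from Theorem \ref{lie}(i). By induction the normal closure $N$ of $Z(C)$ is open. Suppose that $N$ is infinite. Then $L=L_p(N)\otimes k$ is not nilpotent.

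The group $\Gamma$ acts on $L$, and $L_0$ is spanned by images of elements of $C$. Thus $L\in\mathcal V$, and $L_0$ is spanned by a set of ad-nilpotent elements that is closed under commutation. Moreover $L$ is generated by finitely many elements $h^g$, where $g\in G$ and $h\in Z(L_0)$. Let $B$ be the completion of the unital associative algebra generated by $\ad L$, with respect to the powers of the ideal generated by $\ad L$. It is an infinite local algebra on which $\Gamma$ acts. For a just infinite quotient $R$ of $B$, write $K$ for its extended centroid and $\bar L$ for the image of $L$ in $R$.

We claim that $R$ can be chosen so that $\bar LK$ is finite-dimensional over $K$. Start with any $R$. If $\bar L$ is nilpotent, we are done, since it is finitely generated. Otherwise, the adjoint action of $B$ on the closure of $\bar L$ has an infinite image $B'$. For homogeneous $y\in L$, Proposition \ref{ident} and continuity give \eqref{dep} in $R$ with $W=\bar L$ and $\delta=\ad y$. So $\ad y$ is algebraic on $\bar LK$ of degree at most $t=\deg\Phi$. Hence $v_t(\ad y;u_1,\dots,u_t)=0$ for all $u_i\in B'$.

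Replace $R$ by a just infinite quotient of $B'$ and apply Lemma \ref{ji}. If $R$ embeds in a matrix algebra over $k[[z]]$, then $RK$ is finite-dimensional by Posner's theorem. If not, all homogeneous elements of $L$ have nilpotent images in $R$. Then $\bar L$ is nilpotent by Theorem \ref{lie}(ii) and (iv). This proves the claim.

Write $R=B/P$. One of the generators $h^g$ has nonzero image in $R$. Replacing $P$ by a conjugate, we may assume that $\ad h\notin P$. Since $\ad h$ annihilates $L_0$, Lemma \ref{outer}(ii) shows that $\ph$ is linear at $P$. So $\bar LK$ is a finite-dimensional graded Lie algebra over $K$. Its zero component acts nilpotently on it, by Jacobson's form of Engel's theorem. By Theorem \ref{lie}(iii), $\bar L$ is soluble.

Let $A$ be the last nonzero term of the derived series of $\bar L$. For $a\in A_w$ we have $[\bar L,a,a]=0$. Hence $a^p$ is central in $R$, and therefore fixed by $\ph$. It has degree $pw$, so $a^p=0$ if $w\neq0$. The component $A_0$ is spanned by images of elements of $C$, which are also nilpotent. Thus $AK$ is spanned by finitely many commuting nilpotent elements, and $A^m=0$ for some $m$. Since $[A,\bar L]\subseteq A$, the ideal of $R$ generated by $A$ is nilpotent. This contradicts the primeness of $R$.
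\end{proof}

Let $C^*$ be the set of $p^e$th powers of elements of $C$. Each element of $C^*$ is the $q$th power of an element of $C^*$. Also $C^*$ acts trivially on every elementary abelian normal section of $C$, because $(c-1)^e$ annihilates such a section for each $c\in C$. Lemma \ref{torsion}, applied to a quotient of $H$, yields the following.

\begin{lemma}\label{open} Assume $(*)$, and let $H$ be a $\ph$-invariant open subgroup of $G$. Then the $H$-conjugates of $C^*\cap H$ generate an open subgroup.
\end{lemma}

Let $U$ be a finite $k\Gamma$-module such that $C^*$ acts trivially on $U_0$. Let $L$ be a $\Gamma$-invariant subspace of $\operatorname{End}_k(U)$. We call the pair $(U,L)$ \emph{admissible} if it is of one of the following types.
\begin{enumerate}
\item[(I)] $L$ is a Lie algebra, $U\rtimes L\in\mathcal V$, and $C^*$ acts trivially on $L_0$.
\item[(II)] $L$ is a commutative associative algebra with $1$.
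\end{enumerate}

\begin{lemma}\label{comm} If $(U,L)$ is of type {\rm(II)}, then $[L,c]\,L_w^{3q}=0$ for all $c\in C^*$ and $w\neq0$.
\end{lemma}
\begin{proof} Write $c=b^q$ with $b\in C^*$. The space $[L_0,b]$ annihilates $U_0$, and hence $U_0L$. As $UL_w^{q-1}\subseteq U_0L$, we get $[L_0,b]L_w^{q-1}=0$. The same is true with $c$ in place of $b$.

Consider a product of at least $2q$ elements of $L_w$. By the above, it is unchanged when $b$ is applied to any $q$ of the factors. It is therefore unchanged when $b$ is applied to one factor and $b^{-1}$ to another, and hence when $b^q$ is applied to one factor. Thus $[L_w,c]L_w^{2q}=0$. Finally, for homogeneous $x\in L$ we have $xL_w^j\subseteq L_0$ for some $j<q$. The two equalities obtained now give $(x^c-x)L_w^{3q}=0$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{nilp} Assume $(*)$ and $G=[G,\ph]$. Then there are an open subgroup $M$ of $G$, normal in $\Gamma$, and an integer $s\geq1$ such that, for every admissible pair $(U,L)$, any product of $s$ operators from $[L,M]$ is zero.
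\end{proposition}
\begin{proof} Suppose not. Then for each $i$ there is an admissible pair $(U^{(i)},L^{(i)})$ such that some product of $i$ operators from $[L^{(i)},D_i]$ is nonzero, where $D_i=D_i(G)$. Passing to a subsequence, we assume that all the pairs have the same type.

\smallskip
\emph{Step 1: a prime ring.} Let $R^{(i)}$ be the unital associative algebra generated by $L^{(i)}$. Let $\mathcal F$ be the free associative $k$-algebra on $\xi_1,\xi_2,\dots$, with trivial action of $\Gamma$. Let $B$ be a nonprincipal ultraproduct of the algebras $R^{(i)}\otimes\mathcal F$, and let $W\subseteq B$ be the ultraproduct of the spaces $L^{(i)}\otimes\mathcal F$. Both are $k[[\Gamma]]$-modules.

Let $x\in W$ have $i$th coordinate $\sum_jb_j\otimes\xi_j$, where the $b_j$ form a basis of $[L^{(i)},D_i]$. Then $x$ is not nilpotent, so it lies outside some prime ideal $P$ of $B$. Let $\pi$ and $K$ be as in Lemma \ref{outer}. An open left ideal of $k[[G]]$ contains $D_i-1$ for almost all $i$. If it is generated by $a_1,\dots,a_m$, it follows that $x\in\sum_jWa_j$. Therefore
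\begin{equation}\label{left}
\text{if $\textstyle\sum_{j=1}^mk[[G]]a_j$ is open, then $Wa_j\not\subseteq P$ for some $j$.}
\end{equation}

Let $\Omega$ be the abstract subgroup of $\Gamma$ consisting of the elements that are linear at $P$. Let $\Delta$ be the kernel of the action of $\Omega$ on $B/P$. Thus $g\in\Delta$ if and only if $\pi(b^g)=\pi(b)$ for all $b\in B$. Every generating set of an open subgroup of $G$ contains a finite one. So \eqref{left} implies that
\begin{equation}\label{delta}
\text{no subset of $\Delta$ generates an open subgroup of $G$.}
\end{equation}

\smallskip
\emph{Step 2: for each $g\in G$, either $(C^*)^g\subseteq\Delta$ or $\ph^g\in\Omega$. In type {\rm(II)} the second alternative can be replaced by $\ph^g\in\Delta$.}

We use only the primeness of $P$ here, so after conjugation we may assume that $g=1$. In type (II), Lemma \ref{comm} gives $[B,c](BB_w)^{3q}=0$ for $c\in C^*$ and $w\neq0$. Hence either $C^*\subseteq\Delta$, or $B_w\subseteq P$ for all $w\neq0$, which means that $\ph\in\Delta$.

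In type (I), suppose that $\ph\notin\Omega$ and take $c\in C^*$. The operators in $[R^{(i)}_0,c]$ have degree $0$ and annihilate $U^{(i)}_0$. By Lemma \ref{outer}(ii) and the remark following that lemma, $\pi(u^c)=\pi(u)$ for all $u\in B_0$. So for $a\in B_w$, $b\in B_{-w}$ and $u\in B_0$ we have
$$\pi(a^c)\pi(u)\pi(b^c)=\pi((aub)^c)=\pi(a)\pi(u)\pi(b).$$
Lemmas \ref{outer}(i) and \ref{mart} give $\pi(a^c)\otimes\pi(b^c)=\pi(a)\otimes\pi(b)$. Since $\pi(B_w)$ and $\pi(B_{-w})$ are nonzero, there is $\theta\in K$ with $\pi(a^c)=\theta\pi(a)$ for all $a\in B_w$. Now $B_w^q\subseteq B_0$, and $\pi(B_w)^q\neq0$ by Lemma \ref{outer}(i). Hence $\theta^q=1$. This holds for each $w$, so $c^q\in\Delta$. Thus $C^*\subseteq\Delta$.

\smallskip
\emph{Step 3: the type is {\rm(I)} and $G\leq\Omega$.} Let $H$ be an open subgroup of $G$ that is normal in $\Gamma$, and let $g\in G$. By Lemma \ref{open} and \eqref{delta}, there is $u\in H$ with $(C^*)^{ug}\not\subseteq\Delta$. By Step 2, $\ph^{ug}\in\Omega$. Thus the image of $\Omega$ in $\Gamma/H$ contains all conjugates of $\ph$. These generate $\Gamma$, so $\Omega$ is dense. In type (II) the same argument shows that $\Delta$ is dense, contrary to \eqref{delta}.

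If $\Delta$ contained some $(C^*)^g$, it would contain all $\Omega$-conjugates of this set. By density and Lemma \ref{open} they generate an open subgroup, again contrary to \eqref{delta}. So $\Omega$ contains the abstract normal closure $\Omega_0$ of $\ph$ in $\Gamma$. Being dense, $\Omega_0$ contains generators $y_1,\dots,y_d$ of $G$. Every element of $G'$ has the form $[g_1,y_1]\cdots[g_d,y_d]$ (see the proof of \cite[Proposition 1.19]{ddms}), and every element of $G/G'$ has the form $[g,\ph]G'$. Hence $G\leq\Omega_0$.

\smallskip
\emph{Step 4: the contradiction.} By Step 3 the abstract group algebra $kG$ acts on $\pi(W)K$ by $K$-linear operators. Let $c\in C^*$. Proposition \ref{ident}, applied to $U^{(i)}\rtimes L^{(i)}$, gives \eqref{dep} with $\delta=c$, for $x_j\in L^{(i)}$ and $u_j\in R^{(i)}$. The polynomial $\Phi$ does not depend on $i$, and the arguments in \eqref{dep} occur in the same order in every term. So the identity survives tensoring with $\mathcal F$ and passing to the ultraproduct. It follows that $c$ is algebraic on $\pi(W)K$ of degree at most $t=\deg\Phi$.

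Let $J$ be the ideal of $kG$ generated by all $v_t(c-1;u_1,\dots,u_t)$ with $c\in C^*$ and $u_j\in kG$. Then $WJ\subseteq P$. If the closure $\bar J$ of $J$ in $k[[G]]$ were open, finitely many elements of $J$ would generate it as a left ideal, contrary to \eqref{left}. So $k[[G]]/\bar J$ has a just infinite quotient $R$, and the image of $G$ in $R$ is infinite. By $(*)$, the algebra $R$ does not embed continuously in a matrix algebra over $k[[z]]$. Lemma \ref{ji} now gives $(c-1)^t=0$ in $R$ for all $c\in C^*$. Hence the kernel of $G\to R^\times$ contains the normal closure of the $p^{e+t}$th powers of elements of $C$. This normal closure is open by Lemma \ref{torsion}, a contradiction.
\end{proof}

We now return from algebras of operators to the group.

\begin{proposition}\label{finite} A group satisfying $(*)$ is finite.
\end{proposition}
\begin{proof} The quotient $G/[G,\ph]$ is nilpotent and so finite. We may therefore assume that $G=[G,\ph]$. Take $M$ and $s$ from Proposition \ref{nilp}. Fix $m\geq1$ and regard $V=D_m/D_{2m}$ as an $\mathbb F_p\Gamma$-module. For a $\ph$-invariant normal subgroup $N$ of $G$, let $\nu(N)$ be the least $j$ with $[V,{}_jN]=0$. We claim that
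\begin{equation}\label{two}
\nu([N,M])\leq s\,\nu(N')\qquad\text{and}\qquad\nu([N,M])\leq\frac{s}{s+1}\,\nu(N)+s.
\end{equation}

For the first inequality, let $U$ be a factor of the series $[V,{}_jN']$, tensored with $k$. The image of $N$ generates a commutative algebra $L$ of operators on $U$, and $(U,L)$ is of type (II). For $y\in[N,M]$ the operator $y-1$ lies in the ideal $[L,M]L$, whose $s$th power is zero. The inequality follows.

For the second, put $V^j=[V,{}_jN]$ and $U=\bigoplus_j(V^j/V^{j+1})\otimes k$. For $y\in N$, the element $y-1$ induces an operator $\tilde y$ on $U$ that raises $j$ by one. The map $y\mapsto\tilde y$ is a $\Gamma$-equivariant homomorphism. Let $L$ be the Lie algebra generated by its image. Then $L$ is a quotient of $\bigoplus_i(\gamma_i(N)/\gamma_{i+1}(N))\otimes k$. The zero component of $U\rtimes L$ is spanned by images of elements of $C$, and the brackets are induced by commutators in $G$. Hence $(U,L)$ is of type (I). If $y\in[N,M]$, then $\tilde y\in[L,M]$. So $[V^j,{}_s[N,M]]\leq V^{j+s+1}$ for all $j$, which gives the second inequality.

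Put $\nu_j=\nu(\gamma_j(M))$. Choose $j\geq2$, depending only on $s$, such that $s(s/(s+1))^{j-1}\leq1/2$. Use the first inequality in \eqref{two} once and the second $j-1$ times. This yields
$$\nu_{j+1}\leq s\,\nu_{2j}\leq s\Bigl(\frac{s}{s+1}\Bigr)^{j-1}\nu_{j+1}+s^2(s+1),$$
whence $\nu_{j+1}\leq2s^2(s+1)$. The subgroup $\gamma_{j+1}(M)$ is open by $(*)$. So $\nu(G)\leq b$, where $b=2s^2(s+1)\,|G:\gamma_{j+1}(M)|$ does not depend on $m$.

Taking $m=b+1$ we obtain $\gamma_{2b+1}(G)\leq[D_{b+1},{}_bG]\leq D_{2b+2}$. Thus $L_p(G)$ is nilpotent and $G$ is $p$-adic analytic. By $(*)$ it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $G/N$ be just infinite. Like every just infinite pro-$p$ group, it is finitely generated. If $N$ is $\ph$-invariant, Proposition \ref{finite} provides a representation of $G/N$ over $\mathbb Q_p$ or $\mathbb F_p((z))$ with infinite image. Such a representation is faithful.

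Otherwise the subgroups $N_i=N^{\ph^i}$, $0\leq i<q$, are distinct, and $N_iN/N$ is open in $G/N$ for $i\neq0$. We may assume that $\bigcap_iN_i=1$. Put $H=\bigcap_{i\neq0}N_i$. If $H=1$, then $[N_1,\dots,N_{q-1}]=1$, so $G/N$ is virtually nilpotent. If $H\neq1$, then $H$ is isomorphic to an open subgroup of $G/N$. The subgroups $H^{\ph^i}$ generate their direct product, so $h\mapsto hh^\ph\cdots h^{\ph^{q-1}}$ embeds $H$ in $C_G(\ph)$. Again $G/N$ is virtually nilpotent. In both cases $G/N$ is $p$-adic analytic, and hence linear over $\mathbb Q_p$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We need two further results. The first is Shumyatsky's theorem that a profinite group in which the centralizers of nontrivial elements are pronilpotent is virtually pronilpotent \cite{acn}. The second is contained in \cite[Corollary 0.5]{pink}.

\begin{theorem}\label{pink} A compact linear group $G$ over a nonarchimedean local field has normal subgroups $G_3\leq G_2\leq G_1$ with the following properties. The subgroup $G_1$ is open, $G_1/G_2$ is abelian, and $G_3$ is soluble. The group $G_2/G_3$ is the quotient by a finite central subgroup of a compact open subgroup of a finite product $\prod_i\mathbf H_i(F_i)$, where each $\mathbf H_i$ is a simply connected absolutely almost simple group over a local field $F_i$.
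\end{theorem}

\begin{proof}[Proof of Theorem \ref{main2}] By \cite{acn}, $G$ has an open normal pronilpotent subgroup. A nontrivial Sylow subgroup $P$ of it is normal in $G$, and hence open. Let $P$ be a pro-$p$ group. It is not abelian, so its Frattini subgroup is nontrivial and therefore open. Thus $P$ is finitely generated.

Since $G$ is not pro-$p$, it contains an element of prime order $q\neq p$. This element acts on $P$ with nilpotent centralizer. The action is nontrivial, because a virtually soluble just infinite group is virtually abelian. By Theorem \ref{main}, $P$ has a representation over a local field with infinite image. The induced representation of $G$ is faithful.

Apply Theorem \ref{pink}. As $G$ is just infinite and not virtually soluble, $G_3=1$ and $G_2$ is open. So an open subgroup $H$ of $G$ is isomorphic to a compact open subgroup of $\prod_i\mathbf H_i(F_i)$. Open subgroups of semisimple groups over local fields are Zariski dense, and so are not soluble. Since centralizers in $H$ are nilpotent, there is only one factor, say $\mathbf H(F)$. For the same reason, no nontrivial $F$-torus of $\mathbf H$ centralizes a nontrivial connected semisimple $F$-subgroup.

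Suppose that $\mathbf H$ is isotropic. By the last observation, the Levi subgroups of all proper parabolic $F$-subgroups are tori. Hence $\mathbf H$ is quasi-split of $F$-rank one, so it is $SL_2$ or $SU_3$. The second possibility is excluded, because $SU_3$ contains $U_2$.

Suppose that $\mathbf H$ is anisotropic. Then $\mathbf H=SL_1(D)$ for a central division algebra $D$ over $F$ (see \cite{tits}). If the degree of $D$ is composite, then $D$ contains an unramified extension $E\neq F$ that is not a maximal subfield. The norm one torus of $E/F$ centralizes $SL_1(C_D(E))$, a contradiction. Thus $D$ has prime degree.
\end{proof}

\end{document}
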